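\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{Global stability and the critical time delay in a tumor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary tumor model of Zhao and Hu, in which a cell proliferates according to the nutrient it received a time $\tau$ earlier along its own path. We allow any delay $\tau$, any nutrient diffusion time $\lambda\ge0$, nonlinear rates, and any dimension $d\ge2$. Let $\gamma$ be the proliferation rate at the tumor boundary. We prove that if $\lambda e^{\gamma\tau}\le c_*$, then every radially symmetric solution converges exponentially to the unique radially symmetric stationary solution. In particular, for $\lambda=0$ no delay can prevent dormancy of a radially symmetric tumor. The condition is sharp up to the value of the constant: if $\min\{\lambda,1\}e^{\gamma\tau}\ge C_*$, then the stationary solution is nonlinearly unstable, and time-periodic solutions bifurcate from it between the two regimes. Thus, for small $\lambda>0$, dormancy is lost at the delay $\gamma^{-1}\log(1/\lambda)+O(1)$. The proofs rest on a comparison principle which appears when a cell is located by the volume of tissue lying outside it.
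\end{abstract}
\maketitle

\section{Introduction}
A basic question about a free boundary model of a solid tumor is whether the tumor settles down to a dormant state. For the reaction-diffusion model which goes back to Greenspan \cite{Gr} and Byrne and Chaplain \cite{BC}, Friedman and Reitich \cite{FR} proved that radially symmetric tumors do so if the nutrient diffuses fast enough. Cui \cite{Cui} extended this to nonlinear rates. Friedman and Hu \cite{FH1,FH2} analyzed non-radial perturbations, and also found a Hopf point of the linearized problem outside the regime of fast diffusion.

The time $\tau$ needed for mitosis was brought into these models by Byrne \cite{By}. Most of the later work treats a reduced model, in which the radius $R(t)$ and the nutrient concentration $\sigma$ are linked by
\begin{equation}\label{red}
\frac{\mathrm d}{\mathrm dt}|B_{R(t)}|=\mu\int_{B_{R(t-\tau)}}\sigma(\mathbf x,t-\tau)\dif\mathbf x-\mu\widetilde\sigma|B_{R(t)}| .
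\end{equation}
With a quasi-steady nutrient, the delay in \eqref{red} changes neither the stationary radius nor its stability; see Fory\'s and Bodnar \cite{FB}, Cui and Xu \cite{CX}, and Xu, Zhou and Bai \cite{XZB}. Xu \cite{Xu} treated fast but finite diffusion. Oscillations have been obtained by delaying cell death as well; see \cite{ZWYS} and the references there.

Equation \eqref{red} ignores the motion of the tissue during mitosis. Zhao and Hu \cite{ZH1} introduced a model which accounts for it. With general rates, the nutrient $\sigma$, the pressure $p$, the cell paths $\xi$ and the tumor region $\Omega(t)\subset\mathbb R^d$ satisfy
\begin{align}
&\lambda\sigma_t=\Delta\sigma-f(\sigma)&&\text{in }\Omega(t),\label{m1}\\
&-\Delta p=g\big(\sigma(\xi(t-\tau;\mathbf x,t),t-\tau)\big)&&\text{in }\Omega(t),\label{m2}\\
&\partial_s\xi=-\nabla p(\xi,s),\qquad \xi(t;\mathbf x,t)=\mathbf x,&&t-\tau\le s\le t,\label{m3}\\
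&\sigma=1,\qquad p=\kappa,\qquad V_{\mathbf n}=-\partial_{\mathbf n}p&&\text{on }\partial\Omega(t).\label{m4}
\end{align}
Here $\kappa$ is the mean curvature, $V_{\mathbf n}$ is the normal velocity, and $\lambda\ge0$ is the time scale of nutrient diffusion. In \cite{ZH1},
\begin{equation}\label{lin}
f(\sigma)=\sigma,\qquad g(\sigma)=\mu(\sigma-\widetilde\sigma),\qquad \mu>0,\quad 0<\widetilde\sigma<1 .
\end{equation}
For $d=2$, $\lambda=0$ and small $\tau$, Zhao and Hu constructed a radially symmetric stationary solution. They studied its linear stability to first order in $\tau$, and showed that to this order the delay enlarges the tumor. Symmetry-breaking bifurcation was treated in \cite{ZH2}, angiogenesis in \cite{WZS}, and flat tumors in \cite{HXH}. These results are local and perturbative in $\tau$. The stability for all $\mu$ under radial perturbations, which is quoted in \cite{ZH1} from \cite{XZB}, concerns the reduced model, obtained by discarding terms of order $\tau$.

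In this paper we study \eqref{m1}--\eqref{m4} itself, for arbitrary $\tau>0$ and $\lambda\ge0$. We assume that $d\ge2$ and
\[
f,g\in C^\infty[0,1],\qquad f'>0,\quad g'>0,\qquad f(0)=0,\qquad g(0)<0<g(1)=:\gamma .
\]
All solutions are radially symmetric, with $\Omega(t)=B_{R(t)}$. The initial data are:
\begin{itemize}
\item any radius $R(0)>0$;
\item any continuous function with values in $[0,1]$, which gives for each cell the concentration it experienced during $[-\tau,0]$, and which is used in \eqref{m2} for $t\le\tau$;
\item if $\lambda>0$, any continuous $\sigma(\cdot,0)$ with values in $[0,1]$ and boundary value $1$.
\end{itemize}
Such data determine a unique global solution (Section 2). We begin with the dormant state, which does not depend on $\lambda$.

\begin{thm}\label{T1}
For every $\tau>0$ there is exactly one radially symmetric stationary solution $(\sigma_*,p_*,R_*)$. Its radius is strictly increasing in $\tau$, and
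\[
c\,e^{\gamma\tau}\le R_*\le C e^{\gamma\tau},
\]
where $c,C>0$ depend only on $d,f,g$.
\end{thm}

We measure the distance to this solution by
\begin{multline*}
\mathsf d(t)=|R(t)-R_*|+\max_{0\le y\le1}|\sigma(R(t)y,t)-\sigma_*(R_*y)|\\
+\max_{0\le y\le1}|(\Delta p)(R(t)y,t)-(\Delta p_*)(R_*y)| .
\end{multline*}
Our main results are the next three theorems. The positive constants $c_*,C_*,\delta$ in them depend only on $d,f,g$.

\begin{thm}\label{T2}
If $0\le\lambda e^{\gamma\tau}\le c_*$, then every radially symmetric solution satisfies
\[
\mathsf d(t)\le A\,e^{-\delta t/(1+\tau)},\qquad t>0,
\]
with a constant $A$ depending on the solution. In particular, when $\lambda=0$ this holds for every delay.
\end{thm}

\begin{thm}\label{T3}
If $\min\{\lambda,1\}\,e^{\gamma\tau}\ge C_*$, then the linearized problem has an exponentially growing radially symmetric mode. The stationary solution is also nonlinearly unstable: there are $\eps_0>0$ and radially symmetric solutions with $\sup_{[-\tau,0]}\mathsf d$ arbitrarily small and $\sup_{t>0}\mathsf d(t)\ge\eps_0$.
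\end{thm}

\begin{thm}\label{T4}
Fix $\tau$ with $e^{\gamma\tau}\ge C_*$. There are $\omega_0>0$ and $\lambda_0$, with $c_*\le\lambda_0e^{\gamma\tau}<C_*$, and a sequence $(\omega_j,\lambda_j)\to(\omega_0,\lambda_0)$, such that the system with $\lambda=\lambda_j$ has a radially symmetric solution of period $2\pi/\omega_j$ whose radius is not constant. Along this sequence $\sup_t\mathsf d(t)\to0$.
\end{thm}

\begin{rem}
For $0<\lambda\le1$, the dormant state attracts all radially symmetric solutions if $\tau\le\gamma^{-1}\log(c_*/\lambda)$, and it is unstable if $\tau\ge\gamma^{-1}\log(C_*/\lambda)$. The gap between these delays is independent of $\lambda$. So a single delay in proliferation destabilizes the tumor however fast the nutrient diffuses, and the approximation $\lambda=0$ cannot detect this.
\end{rem}

\begin{rem}
For the rates \eqref{lin} we may take $\mu t$ as the time variable. The two conditions then read
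\[
\lambda\mu\,e^{\mu(1-\widetilde\sigma)\tau}\le c_*,\qquad \min\{\lambda\mu,1\}\,e^{\mu(1-\widetilde\sigma)\tau}\ge C_*,
\]
with constants depending only on $d$ and $\widetilde\sigma$. Hence global convergence holds for all $\mu$ if $\lambda=0$, but fails to imply anything for $\lambda>0$, where large $\mu$ gives radial instability. Also, $R_*$ is a strictly increasing function of $\mu\tau$, which extends \cite[Theorem 1.3]{ZH1} to all delays.
\end{rem}

\begin{rem}
Theorem \ref{T2} makes no claim about non-radial perturbations, which can grow even when $\lambda=\tau=0$; see \cite[Section 4]{ZH1}. We do not compute $c_*$ and $C_*$, and we do not decide whether the periodic solutions are stable.
\end{rem}

The main idea is to locate a cell by the volume $w$ of tissue outside it. If the velocity in this coordinate was larger in the past, then a cell now at $w$ came from closer to the boundary. It was therefore better fed, and the present velocity is larger as well. For $d\ge2$, a larger tumor also has more nutrient at a given $w$. Thus the quasi-steady system preserves an order, although the delayed feedback appears to be negative. We combine this with dilations, in the spirit of the theory of monotone sublinear operators \cite{Kr,Sm}. The term $\lambda\sigma_t$ is handled by an iteration of the kind used in \cite{FR,Cui}. To reach the sharp scale $e^{-\gamma\tau}$, all these estimates must be uniform in $\tau$.

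Section 2 contains the reformulation and the estimates for the nutrient. In Section 3 we prove uniform bounds and Theorem \ref{T1}. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections 4, 5 and 6.

\section{Radially Symmetric Case}
Throughout the paper,
\[
\Gamma=e^{\gamma\tau},\qquad\beta=-g(0),\qquad M=\max\{\beta,\gamma\},\qquad 0<\ell\le f',g'\le L .
\]
The letters $c,C$ denote positive constants that depend only on $d,f,g$, and $a\asymp b$ means $cb\le a\le Cb$. Constants denoted by $A$ may also depend on $\tau$, $\lambda$ and the solution. We write $\mathbb B$ for the unit ball and $\av\cdot$ for the mean value over $\mathbb B$.

\subsection{The outer volume coordinate}
Put
\[
V(t)=R(t)^d,\qquad w=R(t)^d-r^d\in[0,V(t)],\qquad N(t,w)=\sigma(r,t).
\]
The boundary is at $w=0$ and the center is at $w=V$. By \eqref{m3}, \eqref{m4} and the divergence theorem, cells move according to $\mathrm dw/\mathrm dt=v(t,w)$, where $v(t,0)=0$ and $v_w=-\Delta p$. Let $\Xi(t,w)$ be the coordinate at time $t-\tau$ of the cell which is at $w$ at time $t$. For $t>\tau$, the equations for the pressure and the boundary become
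\begin{equation}\label{v}
v_w(t,w)=g\big(N(t-\tau,\Xi(t,w))\big),\qquad v(t,0)=0,\qquad V'=v(t,V).
\end{equation}
Since $-\beta\le v_w\le\gamma$, we have
\begin{equation}\label{crude}
|R'|\le MR,\qquad w/\Gamma\le\Xi(t,w)\le e^{\beta\tau}w .
\end{equation}
The function $u(t,y)=\sigma(R(t)y,t)$ satisfies
\begin{equation}\label{u}
\lambda\Big(u_t-\frac{R'}R\,y\cdot\nabla u\Big)=R^{-2}\Delta u-f(u)\quad\text{in }\mathbb B,\qquad u=1\quad\text{on }\partial\mathbb B .
\end{equation}

To solve the initial value problem, label each cell by its initial coordinate $a\in[0,V(0)]$. Let $W(t,a)$ be its coordinate at time $t$, and let $n(t,a)$ be the concentration it experiences. Thus $n$ is prescribed for $t\le0$, and $n=N(t,W)$ for $t>0$. The equations of motion are equivalent to
\begin{equation}\label{W}
W_a(t,a)=\exp\int_0^tg(n(s-\tau,a))\dif s,\qquad W(t,0)=0,\qquad V(t)=W(t,V(0)).
\end{equation}
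If $n$ is known up to time $j\tau$, then \eqref{W} determines $W$ and a positive $C^1$ function $R$ on $[j\tau,(j+1)\tau]$. On this interval \eqref{u} is a standard semilinear problem with given coefficients. It has a unique continuous strong solution, and $0\le u\le1$. This determines $n$ up to time $(j+1)\tau$. By induction there is a unique global solution.

\subsection{Properties of the nutrient}
Let $\sigma^R$ solve $\Delta\sigma=f(\sigma)$ in $B_R$ with boundary value $1$. Define
\[
S(w,V)=\sigma^R(r),\qquad q(R)=\min\{1,R\}R^{1-d},
\]
where $V=R^d$ and $w=R^d-r^d$.

\begin{lem}\label{LS}
For $0<w<V$,
\begin{gather}
S_w<0,\qquad 1-S\asymp\min\{1,q(R)w\},\label{Sa}\\
S_V\ge0,\label{Sb}\\
c\,S(1-S)\le-(wS_w+VS_V)\le C(1-S).\label{Sc}
\end{gather}
\end{lem}

\begin{proof}
Write $\sigma=\sigma^R$. Then $0<\sigma\le1$ and $r^{d-1}\sigma'=\int_0^rf(\sigma)\rho^{d-1}\dif\rho$. Hence $0<\sigma'\le rf(\sigma)/d$ for $r>0$, and the equation gives $f(\sigma)/d\le\sigma''\le f(\sigma)$. Multiplying the upper bound by $\sigma'$ and integrating, we get $\sigma'\le\sqrt L\,\sigma$. It follows that $1-\sigma(r)\le C\min\{1,R\}(R-r)$.

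If $\sigma(r)\ge1/2$, then $\sigma\ge c$, and hence $\sigma''\ge c$, on $[\max\{0,r-1\},R]$. So $\sigma'(\rho)\ge c\min\{1,\rho\}$ on $[r,R]$, and $1-\sigma(r)\ge c\min\{1,R\}(R-r)$. Since
\begin{equation}\label{depth}
R^{d-1}(R-r)\le w\le dR^{d-1}(R-r),
\end{equation}
we obtain \eqref{Sa}. We also see that $\sigma'(R)\asymp\min\{1,R\}$.

Let $E_0$ solve $\Delta E_0=f'(\sigma)E_0$ in $B_R$ with $E_0(R)=1$. As for $\sigma$, we have $0<E_0\le1$ and $0\le E_0'\le\sqrt LE_0$. Since $\partial_R\sigma^R=-\sigma'(R)E_0$,
\begin{equation}\label{SV}
d\,S_V=r^{1-d}\sigma'(r)-R^{1-d}\sigma'(R)E_0(r).
\end{equation}
The positive function $P=\sigma'/r$ satisfies $P''+(d+1)P'/r=f'(\sigma)P$. Therefore $P'\ge0$, and
\[
\big(r^{d-1}(P'E_0-PE_0')\big)'=-2r^{d-2}P'E_0\le0 .
\]
Thus $P/E_0$ is nonincreasing. Because $d\ge2$, so is $r^{1-d}\sigma'/E_0=r^{2-d}P/E_0$. By \eqref{SV}, this proves \eqref{Sb}.

Finally, $\zeta=-d(wS_w+VS_V)$ is the derivative of $-\sigma^R(Ry)$ with respect to $\log R$ at fixed $y$. As a function on $B_R$, it vanishes on the boundary and satisfies $(-\Delta+f'(\sigma))\zeta=2f(\sigma)$. On the other hand,
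\begin{align*}
(-\Delta+f'(\sigma))(1-\sigma)&\ge f(\sigma),\\
(-\Delta+f'(\sigma))\big(\sigma(1-\sigma)\big)&\le f(\sigma)+2\sigma'^2+L\sigma\le(4L/\ell)f(\sigma).
\end{align*}
The maximum principle gives \eqref{Sc}.
\end{proof}

By \eqref{Sc}, the quantity $\log\frac S{1-S}$ decreases at a rate at least $c$ along the ray $h\mapsto(e^hw,e^hV)$. So $S$ decreases strictly from $1$ to $0$ along each ray with $w>0$. Moreover, for $h\ge0$ and $S=S(w,V)$,
\begin{equation}\label{ray}
\begin{aligned}
S(e^hw,e^hV)&\le S-che^{-ch}S(1-S),\\
S(e^{-h}w,e^{-h}V)&\ge S+che^{-ch}S(1-S).
\end{aligned}
\end{equation}

We measure the error of the quasi-steady approximation by
\[
\eps(t)=\sup_{0<w\le V(t)}\frac{|N(t,w)-S(w,V(t))|}{1-S(w,V(t))} .
\]
If $\lambda=0$, then $\eps=0$. If $\lambda>0$, then $\eps(t)$ is finite for $t>0$, because $u(t,\cdot)$ is Lipschitz continuous.

\begin{lem}\label{LP}
{\rm(i)} For $t\ge1$ we have $\av{u(t,\cdot)}\le C(R(t)^{-1}+\lambda)$.

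{\rm(ii)} Let $\lambda>0$, $t_0>0$ and $\lambda\sup_{s\ge t_0}|R'(s)|\le\ell/(2\sqrt L)$. Then
\[
\eps(t)\le\eps(t_0)e^{-\ell(t-t_0)/(4\lambda)}+C\lambda\sup_{s\ge t_0}|R'(s)|,\qquad t\ge t_0 .
\]
\end{lem}

\begin{proof}
(i) Let $I$ be the radial solution of $\Delta I=I$ with $I(0)=1$, so that $0\le I'\le I$. The function $\Psi(y)=I(k|y|)/I(k)$ satisfies
\[
\Delta\Psi=k^2\Psi,\qquad0\le y\cdot\nabla\Psi\le k\Psi,\qquad\av\Psi\le d/k .
\]
Choose $1/k=C(R(t)^{-1}+\lambda)$ with $C$ so large that $\lambda Mk+e^{2M}k^2R(t)^{-2}\le\ell$. By \eqref{crude}, on the time interval $[t-1,t]$ the function $\Psi$ is a supersolution of \eqref{u} with $f(u)$ replaced by $\ell u$, while $u$ is a subsolution. Hence $u(t,\cdot)\le\Psi+e^{-\ell/\lambda}\le\Psi+\lambda/\ell$. The exponential term is absent if $\lambda=0$.

(ii) Put $\bar\sigma=\sigma^{R(t)}(r)$. Then $|\bar\sigma_t|\le\sqrt L|R'|$ and $\mathcal P(\sigma-\bar\sigma)=-\lambda\bar\sigma_t$, where $\mathcal P=\lambda\partial_t-\Delta+f_1$ and $f_1\ge\ell$ is a difference quotient of $f$. Let $\bar\eps(t)$ be the right side of the asserted inequality, with $C=4\sqrt L/\ell$. Since $f(\bar\sigma)+f_1(1-\bar\sigma)\ge\ell$,
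\[
\mathcal P\big(\bar\eps(1-\bar\sigma)\big)\ge\Big(\ell-\frac\ell4-\lambda\sqrt L|R'|\Big)\bar\eps\ge\frac\ell4\bar\eps\ge\lambda|\bar\sigma_t| .
\]
The maximum principle gives $|\sigma-\bar\sigma|\le\bar\eps(1-\bar\sigma)$.
\end{proof}

\section{Radially Symmetric Stationary Solution}
A stationary solution corresponds to a number $V_*>0$ and a function $v_*\in C^1[0,V_*]$ with
\begin{equation}\label{st}
v_*'(w)=g\big(S(\Xi_*(w),V_*)\big),\qquad v_*(0)=v_*(V_*)=0,
\end{equation}
where $\Xi_*$ is the time $-\tau$ map of the vector field $v_*$. The derivative $v_*'$ is strictly decreasing. Hence $v_*>0$ on $(0,V_*)$ and $v_*'(V_*)<0$.

\begin{lem}\label{LE}
Problem \eqref{st} has a solution for every $\tau>0$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the set of functions $U$ on $[0,1]$ with $U(0)=U(1)=0$ and Lipschitz constant at most $M$. It is compact and convex in $C[0,1]$. The time $-\tau$ map $X$ of $U\in\mathcal K$ is an increasing homeomorphism of $[0,1]$ which depends continuously on $U$. As $V$ runs through $(0,\infty)$, the integral $\int_0^1g(S(VX(x),V))\dif x$ decreases strictly from $\gamma$ to $-\beta$. It therefore vanishes for exactly one $V$, which depends continuously on $U$. With this $V$, the map
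\[
U\longmapsto\int_0^xg(S(VX(x'),V))\dif x'
\]
is continuous from $\mathcal K$ to $\mathcal K$. By Schauder's theorem it has a fixed point $U$. Take $V_*=V$ and $v_*(w)=VU(w/V)$.
\end{proof}

We prove the next estimates for time-dependent solutions, since they are needed again in Section 4.

\begin{lem}\label{LB}
There are $c_0>0$ and $x_0\in(0,1)$, depending only on $d,f,g$, with the following property. If $\lambda\Gamma\le c_0$, then every solution satisfies, for all large $t$,
\begin{gather}
R(t)\asymp\Gamma,\qquad\eps(t)\le C\lambda\Gamma,\label{B1}\\
\Xi(t,w)\asymp w/\Gamma\quad\text{for }0\le w\le x_0V(t),\label{B2}\\
\gamma-v_w(t,w)\asymp1-S(\Xi(t,w),V(t-\tau))\asymp w/\Gamma^d\quad\text{for }0\le w\le V(t).\label{B3}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: the upper bound.} We have $g(n)\le-\beta+Ln$ and $W_a(t,a)\le\Gamma W_a(t-\tau,a)$. By \eqref{W}, Lemma \ref{LP}(i) and Young's inequality, for $t\ge\tau+1$ and $c_0$ small,
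\begin{align*}
V'(t)&\le-\beta V(t)+C\Gamma\big(V(t-\tau)^{1-1/d}+\lambda V(t-\tau)\big)\\
&\le-\beta V(t)+\tfrac\beta2V(t-\tau)+C\Gamma^d .
\end{align*}
Hence $V$ is bounded, and $\limsup V\le\frac12\limsup V+C\Gamma^d$. So $R\le C\Gamma$ and $|R'|\le C\Gamma$ for large $t$. If $c_0$ is small, Lemma \ref{LP}(ii) gives $\eps(t)\le C\lambda\Gamma\le1/2$ for large $t$. Then \eqref{v} and \eqref{Sa} yield
\begin{equation}\label{B4}
\gamma-v_w(t,w)\asymp1-S(\Xi(t,w),V(t-\tau))\asymp\min\{1,q(R(t-\tau))\,\Xi(t,w)\}.
\end{equation}

\emph{Step 2: the lower bound.} Call a number $B>0$ \emph{admissible} if, for all large $t$,
\[
V(t)\ge B\qquad\text{and}\qquad v(t,w)\ge\gamma w\Big(1-\frac w{2B}\Big)\quad\text{for }0\le w\le B .
\]
Since $q(R)R^d\le R$, \eqref{B4} and \eqref{crude} give $V'\ge(\gamma-Ce^{M\tau}R)V$. Thus $V$ stays away from zero. The same two estimates then give $v\ge\gamma w-Aw^2$. So some small $B$ is admissible.

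Let $B$ be admissible and put $B'=(1+\frac\gamma{4M})B$. We claim that, for large $t$,
\begin{equation}\label{B5}
\Xi(t,w)\le2e\,w/\Gamma\qquad\text{for }0\le w\le\min\{B',V(t)\}.
\end{equation}
Indeed, $|v_w|\le M$ implies $v\ge\gamma B/4$ between $B$ and $B'$. A path $W(s)$ followed backward from $w$ therefore spends a time at most $1/M\le1/\gamma$ above $B$. After that it stays in $(0,B]$, where $\frac{\mathrm d}{\mathrm ds}\log\frac W{2B-W}\ge\gamma$. Integration gives \eqref{B5}.

Now $q(R(t-\tau))\le B^{1/d-1}$. By \eqref{B4} and \eqref{B5}, there is $c_1>0$, depending only on $d,f,g$, such that if $B^{1/d}\le c_1\Gamma$, then
\[
\gamma-v_w(t,w)\le C\,\frac{B^{1/d}}\Gamma\,\frac wB\le\frac{\gamma w}{B'}\qquad\text{for }0\le w\le\min\{B',V(t)\}.
\]
In that case $v\ge\gamma w(1-w/(2B'))$ on this interval. In particular $V'\ge\gamma V/2$ whenever $V\le B'$, and so $B'$ is admissible. After finitely many steps we reach an admissible $B\ge(c_1\Gamma)^d$. This proves \eqref{B1}. Estimate \eqref{B2} follows from \eqref{B5} and \eqref{crude}.

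\emph{Step 3.} Since $R\asymp\Gamma\ge1$, we have $q(R)\asymp\Gamma^{1-d}$. For $w\le x_0V$, \eqref{B3} follows from \eqref{B4} and \eqref{B2}. For $w\ge x_0V$, both $w/\Gamma^d$ and the right side of \eqref{B4} are comparable to $1$, by \eqref{crude}.
\end{proof}

Given a solution of \eqref{st} and $h\in\mathbb R$, define its dilation by
\[
V^h=e^hV_*,\qquad v^h(w)=e^hv_*(e^{-h}w),\qquad\Xi^h(w)=e^h\Xi_*(e^{-h}w),\qquad0\le w\le V^h .
\]
Then $\Xi^h$ is the time $-\tau$ map of $v^h$. Lemma \ref{LB} applies to the stationary solution, regarded as a solution with $\lambda=0$. It gives $V_*\asymp\Gamma^d$ and
\begin{equation}\label{dil}
\gamma w-v^h(w)\asymp e^{-h}w^2/V_*,\qquad0\le\partial_hv^h(w)\le Ce^{-h}w^2/V_* .
\end{equation}
For the second estimate we used $0\le v_*-wv_*'\le w(\gamma-v_*')$. Let $J(w)\ge0$ be the value of $S(1-S)$ at $(\Xi_*(w),V_*)$. By \eqref{B3}, $J(w)\ge cw/V_*$ for $w\le cV_*$. Hence
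\begin{equation}\label{J}
\int_0^wJ\ge c\,w^2/V_*,\qquad0\le w\le V_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Only uniqueness and monotonicity remain. Let $(v_1,V_1,\Xi_1)$ and $(v_*,V_*,\Xi_*)$ solve \eqref{st} with delays $\tau_1\le\tau$. By \eqref{dil}, for large $h$ we have $V_1\le V^h$ and $v_1\le v^h$ on $[0,V_1]$. Let $h$ be the least nonnegative number with these two properties.

Comparing backward paths, we find $\Xi_1\ge\Xi^h$. By \eqref{Sa}, \eqref{Sb} and \eqref{ray},
\begin{equation}\label{cmp}
\begin{aligned}
v_1'(w)=g(S(\Xi_1,V_1))&\le g(S(\Xi^h,V_1))\le g(S(\Xi^h,V^h))\\
&\le(v^h)'(w)-\ell che^{-ch}J(e^{-h}w).
\end{aligned}
\end{equation}
Suppose $h>0$. By \eqref{J}, $v^h-v_1$ is then at least a positive multiple of $w^2$. In particular $v^h(V_1)>0$, so $V_1<V^h$. By \eqref{dil}, $h$ can be decreased, which is a contradiction. Thus $h=0$.

If $\tau_1=\tau$, we exchange the two solutions and obtain uniqueness. If $\tau_1<\tau$, then $\Xi_1>\Xi_*$ on $(0,V_1)$, and the first inequality in \eqref{cmp} is strict there. Hence $v_*(V_1)>0$, that is, $V_1<V_*$.
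\end{proof}

\section{Global Stability}
Assume that $\lambda\Gamma\le c_0$. For $h>0$, we say that a solution lies in $\mathcal O_h$ at time $t$ if
\[
V^{-h}\le V(t)\le V^h,\qquad v(t,\cdot)\le v^h\ \text{ on }[0,V(t)],\qquad v(t,\cdot)\ge v^{-h}\ \text{ on }[0,V^{-h}].
\]
By \eqref{B1}, \eqref{B3} and \eqref{dil}, there is $h_0$, depending only on $d,f,g$, such that every solution lies in $\mathcal O_{h_0}$ for all large $t$. We show that $h$ then shrinks by a fixed factor in each time interval of length $\tau+1$.

\begin{lem}\label{LC}
There are $\alpha,\delta_0\in(0,\frac12)$ and $c_*\in(0,c_0]$, depending only on $d,f,g$, with the following property. Let $\lambda\Gamma\le c_*$ and $0<h\le h_0$. Suppose that for all $t\ge t_1$ a solution satisfies \eqref{B1}--\eqref{B3}, lies in $\mathcal O_h$, and has $\eps(t)\le\delta_0h$. Put $h'=(1-\alpha)h$. Then for all $t\ge t_1+\tau+1$ it lies in $\mathcal O_{h'}$ and has $\eps(t)\le\delta_0h'$.
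\end{lem}

\begin{proof}
\emph{Step 1: the velocity.} Let $t\ge t_1+\tau$. Comparison of backward paths on $[t-\tau,t]$ gives
\[
\Xi(t,\cdot)\ge\Xi^h\ \text{ on }[0,V(t)],\qquad\Xi(t,\cdot)\le\Xi^{-h}\ \text{ on }[0,V^{-h}].
\]
By \eqref{Sa} and \eqref{Sb}, on these respective intervals,
\[
S(\Xi,V(t-\tau))\le S(\Xi^h,V^h),\qquad S(\Xi,V(t-\tau))\ge S(\Xi^{-h},V^{-h}).
\]
By \eqref{B3}, replacing $N$ by $S$ in \eqref{v} changes $v_w$ by at most $C\delta_0hw/V_*$. Hence \eqref{ray} yields
\begin{align*}
v_w(t,w)&\le(v^h)'(w)-chJ(e^{-h}w)+C\delta_0hw/V_*,\\
v_w(t,w)&\ge(v^{-h})'(w)+chJ(e^hw)-C\delta_0hw/V_* .
\end{align*}
We integrate from $0$, use \eqref{J}, and fix $\delta_0$ small. This gives
\begin{align}
v(t,w)&\le v^h(w)-chw^2/V_*,&&0\le w\le V(t),\label{up}\\
v(t,w)&\ge v^{-h}(w)+chw^2/V_*,&&0\le w\le V^{-h}.\label{low}
\end{align}

\emph{Step 2: the volume.} The differences $V^h-V^{h'}$ and $V^{-h'}-V^{-h}$ are at most $C\alpha hV_*$. Let $\alpha$ be small. If $V(t)\ge V^{h'}$, then \eqref{up} gives
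\[
V'(t)\le M(V^h-V^{h'})-chV_*\le-(V^h-V^{h'}).
\]
So $V(t)\le V^{h'}$ for $t\ge t_1+\tau+1$. For such $t$, \eqref{up} and \eqref{dil} give $v\le v^{h'}$ on $[0,V(t)]$.

Similarly, if $V^{-h}\le w\le\min\{V(t),V^{-h'}\}$, then by \eqref{low}
\begin{equation}\label{low2}
v(t,w)\ge v(t,V^{-h})-M(V^{-h'}-V^{-h})\ge(1+M)(V^{-h'}-V^{-h}).
\end{equation}
Taking $w=V(t)$ whenever $V(t)\le V^{-h'}$, we find that $V(t)\ge V^{-h'}$ for $t\ge t_1+\tau+1$. The inequality $v\ge v^{-h'}$ holds on $[0,V^{-h}]$ by \eqref{low} and \eqref{dil}. It holds on $[V^{-h},V^{-h'}]$ by \eqref{low2}, because $v^{-h'}(w)\le M(V^{-h'}-w)$.

\emph{Step 3: the nutrient.} For $t\ge t_1$, the definition of $\mathcal O_h$ and the bound $|v_w|\le M$ imply $|V'|\le M(V^h-V^{-h})$. Thus $|R'|\le C\Gamma h$. If $\lambda>0$ and $c_*$ is small, then $\lambda\le c_*$, and Lemma \ref{LP}(ii) gives
\[
\eps(t)\le\delta_0h\,e^{-\ell/(4\lambda)}+C\lambda\Gamma h\le\tfrac12\delta_0h\le\delta_0h',\qquad t\ge t_1+1 .\qedhere
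\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Decrease $c_*$ so that \eqref{B1} gives $\eps(t)\le\delta_0h_0$. By repeated use of Lemma \ref{LC}, for large $t$ the solution lies in $\mathcal O_{h(t)}$ and $\eps(t)\le h(t)$, where $h(t)\le A(1-\alpha)^{t/(1+\tau)}$. Together with the upper bound in \eqref{Sc}, this estimates the first two terms of $\mathsf d(t)$.

In the variable $x=w/V$, the cell velocity is $(v(t,Vx)-xV')/V$. It differs from its stationary value by at most $Ch(t)$. By Gronwall's inequality, the backward maps in this variable converge at the same exponential rate. The stationary nutrient is H\"older continuous in $x$ with exponent $1/d$. So \eqref{v} bounds the third term of $\mathsf d(t)$ by $A(1-\alpha)^{t/(d(1+\tau))}$.
\end{proof}

\section{Instability}
\subsection{Linearization}
Let $G(t,y)=-(\Delta p)(R(t)y,t)$. In the variable $y=r/R$, cells move with velocity
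\[
Q[G](y)=y^{1-d}\int_0^y(G-\av G)\eta^{d-1}\dif\eta .
\]
This field vanishes at $y=0$ and $y=1$, and $\|Q[G]\|_{C^1}\le C\|G\|_\infty$. Let $Y(t,y)$ be the position at time $t-\tau$ of the cell which is at $y$ at time $t$. The system consists of \eqref{u} and
\begin{equation}\label{fix}
(\log V)'=\av G,\qquad G(t,y)=g\big(u(t-\tau,Y(t,y))\big).
\end{equation}
The stationary values $Y_*$ and $G_*=g(u_*(Y_*))$ are of class $C^1$, so $Q[G_*]\in C^2$.

Write $V=V_*e^m$, $u=u_*+\tilde u$ and $G=G_*+H$. By Gronwall's inequality, $Y=Y_*+Y_1[H]+O(\|H\|_\infty^2)$, where the linear term $Y_1[H]$ is given by the variational equation. Therefore
\begin{multline}\label{tay}
g\big(u(t-\tau,Y)\big)-G_*=g'(u_*(Y_*))\big(\tilde u(t-\tau,Y_*)+u_*'(Y_*)Y_1[H]\big)\\
+O\big(\|H\|_\infty^2+\|\tilde u(t-\tau,\cdot)\|_{C^1}^2\big).
\end{multline}
Here $\|H\|_\infty$ is taken over $[t-\tau,t]$, and the constants depend on $\tau$. The linearized system is
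\begin{gather}
m'=\av H,\label{L1}\\
\lambda\Big(\tilde u_t-\frac{m'}d\,y\cdot\nabla u_*\Big)=R_*^{-2}\Delta\tilde u-f'(u_*)\tilde u-\frac{2m}df(u_*),\qquad\tilde u|_{\partial\mathbb B}=0,\label{L2}\\
H=g'(u_*(Y_*))\big(\tilde u(t-\tau,Y_*)+u_*'(Y_*)Y_1[H]\big).\label{L3}
\end{gather}
We call $z\in\mathbb C$ an \emph{eigenvalue} if this system has a nonzero solution of the form $e^{zt}(m,\tilde u(y),H(y))$ with $H$ continuous.

\subsection{The characteristic equation}
In this subsection and the next we write $R=R_*$ and use the variable $x=w/V_*=1-(r/R)^d$. Put
\[
U(x)=\frac{v_*(V_*x)}{V_*},\qquad S_*(x)=S(V_*x,V_*),\qquad k=-(g\circ S_*)',\qquad b=-U'(1).
\]
Then $0<b\le\beta$ and $0<k(x)\le A(1-x)^{2/d-1}$. Let $\Phi_s$ be the flow of $U$, and let $X=\Phi_{-\tau}(x)$. Define
\[
(T_z\varphi)(x)=k(X)\int_0^\tau e^{-zs}\frac{U(X)}{U(\Phi_{-s}x)}\,\varphi(\Phi_{-s}x)\dif s .
\]
The quotient in the integral is at most $e^{M\tau}$, we have $\Phi_{-s}x\le x$, and $k(X)$ is integrable in $x$. So for $F\in L^1(0,1)$ the problem
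\begin{equation}\label{vol}
\varphi'=T_z\varphi+F,\qquad\varphi(0)=0,
\end{equation}
is a Volterra equation. It has a unique absolutely continuous solution, given by the Neumann series and entire in $z$. The series shows the following.
\begin{itemize}
\item[(a)] If $z$ is real and $F\ge0$, then $\varphi(1)\ge\int_0^1F$.
\item[(b)] If $\Re z\ge0$ and $|F|\le\bar F$, then $|\varphi|$ is bounded by the solution of \eqref{vol} with $z=0$ and forcing $\bar F$.
\end{itemize}

For $\Re\nu>-\ell$, let $E_\nu$ solve $\Delta E_\nu=(f'(\sigma_*)+\nu)E_\nu$ in $B_R$ with $E_\nu(R)=1$. Set
\[
\Sigma_\nu(x)=\frac Rd\Big(\frac{R^{d-1}}{r^{d-1}}\sigma_*'(r)-\sigma_*'(R)E_\nu(r)\Big),\qquad F_\nu(x)=g'(S_*(X))\,\Sigma_\nu(X).
\]
Let $\varphi_{z,\lambda}$ solve \eqref{vol} with $F=F_{\lambda z}$, and put
\[
D(z,\lambda)=z+b-e^{-z\tau}\varphi_{z,\lambda}(1).
\]

\begin{lem}\label{LD}
A number $z$ with $\Re(\lambda z)>-\ell$ is an eigenvalue if and only if $D(z,\lambda)=0$.
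\end{lem}

\begin{proof}
Let $\chi_z=zx+U-xU'$, so that $\chi_z(0)=0$ and $\chi_z(1)=z+b$. We have
\[
e^{-zs}\,\frac{\chi_z(\Phi_{-s}x)}{U(\Phi_{-s}x)}=-\frac\partial{\partial s}\Big(e^{-zs}\frac{\Phi_{-s}x}{U(\Phi_{-s}x)}\Big).
\]
Differentiating $U'=g(S_*(X))$ gives $U''=-k(X)U(X)/U(x)$. Hence $T_z\chi_z=-xU''-e^{-z\tau}Xk(X)$, that is,
\begin{equation}\label{chi}
\chi_z'=T_z\chi_z+z+e^{-z\tau}Xk(X).
\end{equation}

Consider a solution $e^{zt}(m,\tilde u,H)$. Equation \eqref{L1} reads $\av H=zm$. Since $\Delta(r\sigma_*')=f'(\sigma_*)r\sigma_*'+2f(\sigma_*)$, the unique solution of \eqref{L2} is
\begin{equation}\label{ut}
\tilde u=\frac md\big(r\sigma_*'(r)-R\sigma_*'(R)E_{\lambda z}(r)\big)=m\,(xS_*'+\Sigma_{\lambda z}).
\end{equation}
In the variable $x$, the perturbation of the cell velocity is $e^{zt}\psi$, where $\psi(x)=\int_0^x(H-\av H)$. Thus $\psi(0)=\psi(1)=0$. By variation of constants, the perturbation of the backward map is $-e^{zt}T_z\psi/k(X)$. So \eqref{L3} becomes
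\begin{equation}\label{psi}
\psi'+zm=T_z\psi+me^{-z\tau}\big(F_{\lambda z}-Xk(X)\big).
\end{equation}
By \eqref{chi}, this is equivalent to $\psi+m\chi_z=me^{-z\tau}\varphi_{z,\lambda}$. If $m=0$, the whole solution vanishes. If $m\ne0$, the condition $\psi(1)=0$ is $D(z,\lambda)=0$.

Conversely, let $D(z,\lambda)=0$. Take $m=1$, $\psi=e^{-z\tau}\varphi_{z,\lambda}-\chi_z$ and $H=\psi'+z$. We only need to check that $H$ is continuous at $x=1$. The last term of \eqref{psi} is continuous, by \eqref{ut}. If $|\psi|\le A(1-x)^a$ with $0\le a\le1$, then $|T_z\psi|\le A(1-x)^{a+2/d-1}$. Integrating \eqref{psi} from $x=1$ improves the exponent $a$ to $\min\{1,a+2/d\}$. Starting from $a=0$, we reach $a=1$ in finitely many steps. Then $T_z\psi\to0$ as $x\to1$, and $H$ is continuous.
\end{proof}

\subsection{Growing modes}
\begin{lem}\label{LF}
Let $\lambda\ge0$ and $\Re z\ge0$.

{\rm(i)} If $\lambda z=0$, then $|\varphi_{z,\lambda}(1)|<b$, and hence $D(z,\lambda)\ne0$.

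{\rm(ii)} We have $|\varphi_{z,\lambda}(1)|\le b(1+C\lambda\Gamma|z|)$. For fixed $\tau$, the quantity $\varphi_{z,\lambda}(1)$ is also bounded uniformly in $z$ and $\lambda$.

{\rm(iii)} If $\Gamma\ge C$ and $z>0$, then $\varphi_{z,\lambda}(1)\ge c\,\Gamma\min\{1,\lambda z\}$.
\end{lem}

\begin{proof}
(i) By \eqref{SV}, $\Sigma_0=V_*S_V$. So \eqref{Sb} and \eqref{Sc} give $0\le F_0<Xk(X)$ on $(0,1)$. By \eqref{chi}, the solution of \eqref{vol} with $z=0$ and $F=Xk(X)$ is $\chi_0$, and $\chi_0(1)=b$. Now apply (b), and apply (a) to the forcing $Xk(X)-F_0$.

(ii) Let $\Re\nu\ge0$. The difference $E_0-E_\nu$ vanishes on the boundary, and
\begin{equation}\label{E}
(-\Delta+f'(\sigma_*)+\nu)(E_0-E_\nu)=\nu E_0 .
\end{equation}
Kato's inequality and the maximum principle give $|E_\nu|\le E_0\le1$. By (b), this proves the second assertion. They also give $|E_0-E_\nu|\le|\nu|\tilde E$, where
\[
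\tilde E(r)=E_0(r)\int_r^R\frac1{\rho^{d-1}E_0(\rho)^2}\int_0^\rho E_0(\eta)^2\eta^{d-1}\dif\eta\dif\rho
\]
solves $(-\Delta+f'(\sigma_*))\tilde E=E_0$ with zero boundary value. The inner integral is at most $E_0(\rho)\rho^{d-1}E_0'(\rho)/\ell$, and $E_0'\le\sqrt LE_0$. Hence $\tilde E\le C(R-r)E_0$. On the other hand, \eqref{depth} and $\Sigma_0\ge0$ give
\[
x|S_*'(x)|=\frac{w\,\sigma_*'(r)}{d\,r^{d-1}}\ge\frac1d(R-r)\sigma_*'(R)E_0(r).
\]
Therefore $|\Sigma_\nu-\Sigma_0|\le CR|\nu|\,x|S_*'|$, and so $|F_\nu|\le(1+C\Gamma|\nu|)Xk(X)$. The first assertion follows from (b).

(iii) Let $\nu>0$. By the maximum principle, $E_\nu$ decreases as $\nu$ increases. Thus
\[
\Sigma_\nu\ge\frac Rd\,\sigma_*'(R)(E_0-E_\nu)\ge c\,\Gamma(E_0-E_\nu)\ge0 .
\]
If $x_0/2\le x\le x_0$, then $X\asymp1/\Gamma$ by \eqref{B2}. By \eqref{depth}, the radius $r$ corresponding to $X$ satisfies $c_2\le R-r\le C_2$, where $c_2,C_2$ depend only on $d,f,g$.

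For $\Gamma$ large we have $R\ge2C_2+1$. In the shell $0<R-r<2C_2$ we then have $r\ge1$ and $E_0\ge c$. So if $\nu\le1$ and $c$ is small, $c\nu(R-r)(2C_2-R+r)$ is a subsolution of \eqref{E} in this shell, and it vanishes on the boundary of the shell. It follows that $F_\nu\ge c\,\Gamma\min\{1,\nu\}$ on $[x_0/2,x_0]$ for all $\nu>0$. Now apply (a).
\end{proof}

\begin{lem}\label{LR}
If $\min\{\lambda,1\}\Gamma\ge C_*$, with $C_*$ large, then $D(\cdot,\lambda)$ has a zero with positive real part.
\end{lem}

\begin{proof}
Put $K(z)=\varphi_{z,\lambda}(1)/(z+b)$. We must solve $K(z)=e^{z\tau}$. The function $K$ is holomorphic in $\Re z\ge0$, and by Lemma \ref{LF}(ii) it tends to zero at infinity there.

If $\lambda>1$ and $C_*$ is large, then Lemma \ref{LF}(iii) gives $K(1/\tau)\ge c\,e^{\gamma\tau}/\tau>e$. So there is a real root $z>1/\tau$.

Let $\lambda\le1$ and put $\Lambda=\lambda\Gamma$. As in the theory of equations with large delay \cite{LWY}, we look for a root where $K$ varies slowly compared with $e^{z\tau}$. By Lemma \ref{LF},
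\[
|K(z)|\le C\Lambda\quad\text{for }\Re z\ge0,\qquad K(\gamma)\ge c\Lambda .
\]
Since $\tau^{-1}\log\Lambda\le\gamma$, the maximum modulus principle gives a point $z_1$ with $\Re z_1=\tau^{-1}\log\Lambda$ and $|K(z_1)|\ge c\Lambda$. We can therefore write $K(z_1)e^{-z_1\tau}=e^{\zeta_0}$ with $|\zeta_0|\le C$. With $z=z_1+\zeta/\tau$, the equation becomes
\[
e^{\zeta-\zeta_0}=\frac{K(z_1+\zeta/\tau)}{K(z_1)} .
\]
The right side is holomorphic and bounded by $C$ in the disk $|\zeta|<\log\Lambda$, and it equals $1$ at $\zeta=0$. By the Schwarz lemma, it differs from $1$ by at most $C/\log\Lambda$ on the disk $|\zeta-\zeta_0|\le1$. For $\Lambda$ large, Rouch\'e's theorem gives a root in this disk. It satisfies $|\zeta|<\log\Lambda$, so $\Re z>0$.
\end{proof}

\subsection{Nonlinear instability}
We use the following result of Henry \cite[Theorem 5.1.5]{He}. Let $\mathcal T$ be a continuous map defined near $0$ in a real Banach space, with $\mathcal T(\mathbf e)=\mathcal L\mathbf e+O(\|\mathbf e\|^2)$, where $\mathcal L$ is a bounded linear operator of spectral radius greater than $1$. Then there is $\eps_1>0$ such that some arbitrarily small $\mathbf e$ have an iterate of norm at least $\eps_1$.

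\begin{proof}[Proof of Theorem \ref{T3}]
Lemmas \ref{LD} and \ref{LR} give an eigenvalue $z$ with $\Re z>0$. Consider the space of triples
\[
\mathbf e=(m(0),\tilde u,H)\in\mathbb R\times W^{2,1}_{d+3}\big((-\tau,0)\times\mathbb B\big)\times C\big([-\tau,0]\times[0,1]\big),
\]
with $\tilde u$ radial and zero on $\partial\mathbb B$. The second factor embeds in $C([-\tau,0];C^1(\overline{\mathbb B}))$. Since $0<u_*<1$ in $\mathbb B$ and $u_*'(1)>0$, we have $0\le u_*+\tilde u\le1$ for small $\mathbf e$. Evaluating $u_*+\tilde u$ along the flow of $Q[G_*+H]$, we obtain initial data of the kind described in Section 1. Let $\mathcal T(\mathbf e)$ be the triple formed by the solution a time $\tau$ later. Define $\mathcal L$ in the same way from \eqref{L1}--\eqref{L3}.

For $0<t\le\tau$, the second equation in \eqref{fix} involves only the prescribed values of $u$, and it is of Volterra type in time for $H$. The same is true of \eqref{L3}. Gronwall's inequality gives $\|H\|_\infty\le A\|\mathbf e\|$ on $(0,\tau]$. By \eqref{tay} and Gronwall's inequality again, $H$ differs from the solution of \eqref{L3} by $O(\|\mathbf e\|^2)$. The same two estimates follow for $m$ in $C^1[0,\tau]$. They then follow for $\tilde u$ in $W^{2,1}_{d+3}$, by the parabolic $L^p$ estimates for \eqref{u} and \eqref{L2}. Thus $\mathcal T(\mathbf e)=\mathcal L\mathbf e+O(\|\mathbf e\|^2)$. The first-order estimates, applied to differences, show that $\mathcal T$ is Lipschitz near $0$.

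The complexification of $\mathcal L$ has the eigenvalue $e^{z\tau}$, so Henry's theorem applies. Finally, if $\mathsf d(t)\le\eps_0$ for all $t>0$, then $L^p$ estimates interior in time give $\|\mathcal T^j(\mathbf e)\|\le A\eps_0$ for $j\ge2$, with $A$ independent of $\mathbf e$. The first iterate is small with $\mathbf e$. It suffices to take $\eps_0<\eps_1/A$.
\end{proof}

\section{Periodic Solutions}
Fix $\tau$ with $\Gamma\ge C_*$, and regard $\lambda$ as a parameter. By Lemma \ref{LF}, the zeros of $D(\cdot,\lambda)$ in $\Re z\ge0$ are bounded uniformly in $\lambda\ge0$. None of them is $0$, and there are none when $\lambda=0$.

\begin{lem}\label{LI}
The zeros of $(\omega,\lambda)\mapsto D(i\omega,\lambda)$ in $\mathbb R\times[0,\infty)$ are isolated.
\end{lem}

\begin{proof}
Write $E_\nu=\widehat E_\nu/\widehat E_\nu(R_*)$, where $\widehat E_\nu$ is the radial solution with $\widehat E_\nu(0)=1$. It is entire in $\nu$, and $\widehat E_\nu(R_*)\ne0$ for $\Re\nu>-\ell$. Hence $\widehat D=\widehat E_{\lambda z}(R_*)D$ extends to an entire function on $\mathbb C^2$, which is real on $\mathbb R^2$. Let $Z$ be the union of the one-dimensional components of the analytic set
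\[
\{(z,\lambda)\in\mathbb C^2:\ \widehat D(z,\lambda)=\widehat D(-z,\lambda)=0\}.
\]
By complex conjugation, a zero $(i\omega,\lambda)$ as in the lemma belongs to this analytic set. If it is not isolated, it belongs to $Z$.

Let $Z'$ be the set of $\lambda\ge0$ such that $(z,\lambda)\in Z$ for some $z$. Since $Z$ is invariant under $z\mapsto-z$, we can always take $\Re z\ge0$. Therefore $Z'$ is closed and $0\notin Z'$. For $\lambda\ge0$, the function $\widehat D(\cdot,\lambda)$ is not identically zero. So the coordinate $\lambda$ is a nonconstant holomorphic function on each local branch of $Z$ through a point over $Z'$. By the open mapping theorem, $Z'$ is open in $[0,\infty)$. Hence $Z'$ is empty.
\end{proof}

Consider the set of $\lambda\ge0$ for which $D(\cdot,\lambda)$ has a zero with positive real part. It is open, it omits a neighborhood of $0$, and by Lemma \ref{LR} it contains $C_*/\Gamma$. Its infimum $\lambda_0$ therefore lies in $(0,C_*/\Gamma)$ and does not belong to it. By compactness and conjugation, there are $\omega_0>0$ and zeros $(z_j,\lambda_j')$ of $D$ with
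\begin{equation}\label{seq}
\Re z_j>0,\qquad z_j\to i\omega_0,\qquad\lambda_j'\downarrow\lambda_0 .
\end{equation}

We do not know that the eigenvalue $i\omega_0$ is simple or non-resonant. We therefore use the topological form of the Hopf theorem, which comes from the $S^1$-equivariant degree; see \cite{EGKW,GM} and \cite[Chapters 4 and 9]{BKS}.

\begin{lem}\label{LH}
Let $\mathbb E$ be a real Banach space with a continuous linear isometric action of $S^1$. Let $\mathbb E_0$ be the fixed subspace, and let $\mathbb E_1$ be the first Fourier component, with its natural complex structure. Let $\mathcal F(\mathbf e,\varpi)$ be a continuous compact map from a neighborhood of $(0,\varpi_0)$ in $\mathbb E\times\mathbb R^2$ into $\mathbb E$, equivariant in $\mathbf e$. Assume that:
\begin{itemize}
\item[(1)] $\mathcal F(\mathbf e,\varpi)=\mathcal A(\varpi)\mathbf e+o(\|\mathbf e\|)$ uniformly in $\varpi$, where $\mathcal A(\varpi)$ is linear and continuous in $\varpi$ in the operator norm;
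\item[(2)] $\Id-\mathcal A(\varpi)$ is invertible for $\varpi\ne\varpi_0$, and $\Id-\mathcal A(\varpi_0)$ is invertible on $\mathbb E_0$;
\item[(3)] the complex determinant of the Lyapunov--Schmidt reduction of $\Id-\mathcal A(\varpi)$ on $\mathbb E_1$ has nonzero winding number as $\varpi$ goes around $\varpi_0$.
\end{itemize}
Then every neighborhood of $(0,\varpi_0)$ contains a solution of $\mathbf e=\mathcal F(\mathbf e,\varpi)$ with $\mathbf e\ne0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\varpi=(\omega,\lambda)$ be close to $\varpi_0=(\omega_0,\lambda_0)$. We use the phase $\theta=\omega t\in\mathbb T=\mathbb R/2\pi\mathbb Z$, and take $\mathbb E=\mathbb R\times C(\mathbb T\times[0,1])$, with $S^1$ acting by shifts in $\theta$.

Given a small $\mathbf e=(m_0,H)$, let $\bar H$ be the average of $\av H$ over $\mathbb T$. Define $m\in C^1(\mathbb T)$ as the solution of $\omega m_\theta=\av H-\bar H$ with average $m_0$. The operator $\lambda\omega\partial_\theta-R_*^{-2}\Delta+f'(u_*)$, with zero boundary values, is an isomorphism from $W^{2,1}_{d+3}(\mathbb T\times\mathbb B)$ onto $L^{d+3}$. By the implicit function theorem, \eqref{u} with $R=R_*e^{m/d}$ has a periodic radial solution $u$ near $u_*$, which depends smoothly on $(\mathbf e,\varpi)$. As before, $0\le u\le1$. Let $Y$ be the backward map of $Q[G_*+H]$, and set
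\[
\mathcal F(\mathbf e,\varpi)=\Big(m_0+\bar H,\ g\big(u(\theta-\omega\tau,Y(\theta,y))\big)-G_*\Big).
\]
A fixed point has $\bar H=0$, so it is a periodic solution of \eqref{u}, \eqref{fix}. The map $\mathcal F$ is continuous and equivariant. It is compact, because $u$ is bounded in a H\"older space and $Y$ is uniformly Lipschitz. We now check (1)--(3).

(1) The expansion follows from \eqref{tay}. The term $\tilde u(\theta-\omega\tau,Y_*)$ is continuous in $\varpi$ in the operator norm, because $\tilde u$ is H\"older continuous in $\theta$. The other term has the form
\[
Y_1[H](\theta,y)=\frac1\omega\int_0^{\omega\tau}k_1(s/\omega,y)\,Q[H(\theta-s,\cdot)]\big(k_2(s/\omega,y)\big)\dif s .
\]
Here $k_1$ and $k_2$ come from the stationary flow and are Lipschitz. Since $\|Q[H]\|_{C^1}\le C\|H\|_\infty$, this term is also continuous in the operator norm.

(2) The operator $\mathcal A(\varpi)$ is compact, so we only need to examine kernels. The $j$-th Fourier coefficient of an element of the kernel of $\Id-\mathcal A(\varpi)$ gives a solution of \eqref{L1}--\eqref{L3} with $z=ij\omega$. By Lemma \ref{LD}, it vanishes unless $D(ij\omega,\lambda)=0$. This cannot happen for $j=0$ or for large $|j|$. For the remaining $j$, it cannot happen in a punctured neighborhood of $\varpi_0$, by Lemma \ref{LI}.

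(3) Identify $\mathbb E_1$ with $C([0,1];\mathbb C)$. On this space, $\mathcal A(\varpi)$ maps $H$ to the right side of \eqref{psi}, with $z=i\omega$, $m=\av H/z$ and $\psi=\int_0^x(H-\av H)$. The same formula defines a holomorphic family of compact operators for $(z,\lambda)$ near $(i\omega_0,\lambda_0)$. The reduced determinant $D_1(z,\lambda)$ is holomorphic, and by Lemma \ref{LD} it has the same zeros as $D$.

Choose a small rectangle $\Pi=\{0\le\Re z\le\rho,\ |\Im z-\omega_0|\le\rho\}$ in which $i\omega_0$ is the only zero of $D(\cdot,\lambda_0)$. Consider the box $\Pi\times[\lambda_-,\lambda_j']$, where $j$ is large and $\lambda_-<\lambda_0$ is close to $\lambda_0$. The function $D_1$ has no zeros on the faces $\Re z=\rho$ and $\Im z=\omega_0\pm\rho$. By Lemma \ref{LI}, its only zero on the face $\Re z=0$ is $(i\omega_0,\lambda_0)$. By the definition of $\lambda_0$, it has no zero on the face $\lambda=\lambda_-$. By \eqref{seq}, it has a zero inside the face $\lambda=\lambda_j'$, so its winding number around that face is nonzero by the argument principle. The winding numbers around the six oriented faces add up to zero. Hence the winding number around the face $\Re z=0$ is nonzero, which is (3).

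Lemma \ref{LH} now gives periodic solutions, different from the stationary solution and converging to it, with $(\omega_j,\lambda_j)\to(\omega_0,\lambda_0)$. Suppose that one of them had a constant radius $R$. The maximum principle would give $\sigma=\sigma^R$, so it would also be a periodic solution of the system with $\lambda=0$. This contradicts Theorem \ref{T2}. The same theorem shows that $\lambda_j\Gamma>c_*$, and hence $\lambda_0\Gamma\ge c_*$.
\end{proof}

\end{document}
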